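# The type D arc algebra as a degeneration of matrix algebras: a short proof of the Ehrig–Stroppel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig and Stroppel proved that their arc algebra $\mathbb D_k$ describes perverse sheaves on the isotropic Grassmannian. We give a short proof that uses no presentation by generators and relations. We put an explicit filtration on a product of matrix algebras and compute the associated graded algebra twice. A planar argument shows that it is $\mathbb D_k$. Evaluating Soergel bimodules at the half-spin weights shows that it is the endomorphism algebra of a minimal projective generator.

## 1. Introduction

We work over $\mathbb C$ and fix $k\ge4$. Let $\mathrm{Perv}_k$ be the category of Schubert-constructible perverse sheaves on the isotropic Grassmannian of type $D_k$. Let $\mathcal O_0^{\mathfrak p}$ be the principal block of parabolic category $\mathcal O$ of type $(D_k,A_{k-1})$. By localisation and the Riemann–Hilbert correspondence, these categories are equivalent [BGS, §3.5]. Their simple objects are indexed by the set $\Lambda$ of sequences in $\{\wedge,\vee\}^k$ with an even number of $\wedge$'s. Write $P_\lambda$ for the projective covers. The diagram notation is recalled in §2.

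**Theorem** (Ehrig–Stroppel [ES1, Theorems A and 6.1]).

1. *The surgery product makes $\mathbb D_k$ an associative unital algebra, and $\mathbb D_k\cong\operatorname{End}(\bigoplus_\lambda P_\lambda)$. There are equivalences $\mathcal O_0^{\mathfrak p}\simeq\mathrm{Perv}_k\simeq\mathbb D_k\text{-mod}$ matching the simple objects labelled $\lambda$ and their projective covers.*
2. *The product respects the degree of oriented circle diagrams.*
3. *The Ext-quiver has vertex set $\Lambda$. Each cup of each $\underline\lambda$ gives one arrow in each direction between $\lambda$ and the weight obtained by reversing the two labels of that cup. There are no other arrows.*
4. *The graded Cartan matrix has entries $\sum_\nu q^{\deg(\underline\lambda\nu\overline\mu)}$, summed over the orientations $\nu$ of $\underline\lambda\overline\mu$.*

### Previous proofs

Ehrig and Stroppel [ES1, ES2] prove associativity by a case analysis of pairs of surgeries. They then check the relations of Braden's presentation of $\mathrm{Perv}_k$ [Br], which requires a classification of "diamonds". Finally they compare dimensions using the Kazhdan–Lusztig polynomials computed in [LS].

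Ehrig, Tubbenhauer and Wilbert [ETW] give another proof of associativity, through an embedding into an algebra of foams.

Mills [M1] finds a quiver presentation for the anti-spherical Hecke category, building on [BDHN, BDHS]. In [M2] he checks its relations in $\mathbb D_k$, taking that algebra from [ES2]. Together with Soergel's theory this gives a second proof of the equivalence. His isomorphism holds over any integral domain containing $\sqrt{-1}$, a generality we do not pursue. Grimont [Gr] also gives a quiver presentation of $\mathbb D_k$.

### What is new

The theorem is known, and the contribution is the proof. It rests on one explicit function $\omega_D$ on the orientations of a diagram $D$, defined in (1).

* Dividing by $\omega_D$ turns pointwise multiplication of functions into the signed surgery rules, up to lower order terms (Proposition 3). This proves associativity.
* The same function is the matrix of a morphism of Soergel bimodules (Proposition 6). This gives the grading and the isomorphism.

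No relations are checked, and no result about arc algebras or their Kazhdan–Lusztig polynomials is quoted. Beyond textbook material and the equivalence above, we use two general theorems valid for all Weyl groups, stated in §5. Braden's algebra plays no role, so we do not rederive the formulas of [ES1] for its generators.

The semisimple deformation is in the spirit of Lee [Lee]. Our evaluation functor is an elementary form of the localisation in [LW]. The Temperley–Lieb pictures of §4 come from [LS], and our seams resemble the phantom edges of [ETW].

## 2. The arc algebra

Identify $\wedge=\frac12$ and $\vee=-\frac12$, so that $\Lambda\subset\mathbb C^k$.

The *cup diagram* $\underline\lambda$ is drawn below $\lambda$ as follows. Join pairs $\vee\cdots\wedge$ by undotted cups, as in the matching of brackets. Join the remaining $\wedge$'s in pairs from the left by dotted cups. Give a remaining $\wedge$ a dotted ray, and each remaining $\vee$ an undotted ray. The mirror image of $\underline\mu$ is $\overline\mu$, and $\underline\lambda\overline\mu$ is $\overline\mu$ placed on top of $\underline\lambda$.

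### Diagrams and orientations

A general *diagram* lies in a half-strip $[0,\infty)\times[a,b]$, whose left edge is the *wall*. It has finitely many horizontal *rows*, each with vertices at positions $1,\dots,k$. The rows cut the strip into *bands*. These contain disjoint cups, caps and vertical segments, so that each vertex meets one arc from above and one from below. Segments in the two outer bands are rays.

Arcs may carry dots. Each dot must be joined to the wall by a path, its *seam*, which meets no row and no other point of the diagram. We draw the dot of a cup or cap to the left of its midpoint.

The components of a diagram are circles and lines. A line is *propagating* if it joins the top edge to the bottom edge, and *returning* otherwise.

An *orientation* is a $\{\pm1\}$-valued function $y$ on the diagram which changes sign exactly at the dots, and equals $(-1)^p$ at each end of a line in position $p$. The *label* of a vertex $v$ in position $p$ is
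$$x_v=\tfrac12(-1)^{p+1}y_v .$$
Cups and caps join positions of opposite parity, so this is the usual notion. Undotted cups and caps have opposite labels and dotted ones have equal labels. Undotted rays have label $\vee$ and dotted rays have label $\wedge$. The same definition applies to cup diagrams. An orientable diagram has two orientations on each circle and one on each line.

For a cup or cap $c$, let $x_c,y_c$ be the values at its right end. Its *degree* is $\frac12-x_c\in\{0,1\}$. For a circle $C$, let $x_C,y_C$ be the values at a rightmost vertex; Lemma 1 shows that the choice does not matter. Call $C$ *clockwise* if $x_C=\vee$.

Let $Q_\lambda\subset\Lambda$ be the set of labellings that orient $\underline\lambda$. Each $\nu\in Q_\lambda$ is obtained from $\lambda$ by reversing some cups, and their number is the total degree $\deg(\underline\lambda\nu)$. The orientations of $\underline\lambda\overline\mu$ form the set $Q_{\lambda\mu}=Q_\lambda\cap Q_\mu$. The space $\mathbb D_k$ has basis
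$$\underline\lambda\nu\overline\mu\quad(\nu\in Q_{\lambda\mu}),\qquad \deg(\underline\lambda\nu\overline\mu)=\deg(\underline\lambda\nu)+\deg(\underline\mu\nu).$$

### The product

Put $\mathcal M(D)=0$ if the diagram $D$ is not orientable. Otherwise $\mathcal M(D)$ is the commutative algebra with a generator $X_v$ for each vertex and the following relations:

* $X_v^2=0$ for all $v$, and $X_v=0$ if $v$ lies on a ray;
* $X_u=-X_v$ along undotted cups and caps;
* $X_u=X_v$ along dotted cups and caps, and along segments between rows.

Write $X_C$ for the generator at a rightmost vertex of a circle $C$. The squarefree monomials in the $X_C$ form a basis. We identify $\underline\lambda\nu\overline\mu$ with $\prod_{C\text{ clockwise}}X_C\in\mathcal M(\underline\lambda\overline\mu)$.

The product of basis monomials $f\in\mathcal M(\underline\lambda\overline\mu)$ and $g\in\mathcal M(\underline{\mu'}\overline\eta)$ is zero unless $\mu=\mu'$. In that case it is computed as follows [ES1, §3].

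* **Glue.** Put the second diagram above the first. Join the rays of $\overline\mu$ and $\underline\mu$, erasing their dots. Start with the polynomial $fg\prod_C(-X_C)$, where $C$ runs over the circles created by gluing.

Next replace the cap–cup pairs of the middle band by pairs of undotted vertical segments, in decreasing order of right endpoint. In this order the remaining dots keep their seams. A surgery at positions $i<j$ gives zero if the new diagram is not orientable. Otherwise there are three cases.

* **Merge.** The cap and cup lie on two components, at least one of them a circle. Keep the polynomial.
* **Split.** They lie on one component. Multiply by $(-1)^i(X_j-X_i)$ if the pair is undotted, and by $(-1)^i(X_j+X_i)$ if it is dotted.
* **Reconnect.** They lie on two lines. Keep the polynomial if both lines are propagating, and replace it by zero otherwise.

Finally identify the two rows, obtaining an element of $\mathcal M(\underline\lambda\overline\eta)$.

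**The sign in the gluing rule.** Circles created by gluing are clockwise. The text of [ES1] does not treat them separately, but their sign is forced by associativity. Take
$$a={\wedge}{\vee}{\vee}{\wedge},\quad b={\wedge}{\vee}{\wedge}{\vee},\quad c={\vee}{\wedge}{\wedge}{\vee},\quad d={\vee}{\wedge}{\vee}{\wedge},$$
and write $1_{ab}$ for $1\in\mathcal M(\underline a\overline b)$. If a new circle contributes $\varepsilon X_C$, then
$$(1_{ab}1_{bc})1_{cd}=1_{ac}1_{cd}=\varepsilon X_4,\qquad 1_{ab}(1_{bc}1_{cd})=1_{ab}1_{bd}=X_3-X_2=-X_4 .$$
So $\varepsilon=-1$.

## 3. The matrix model

**Lemma 1.** *Let $C$ be a circle in an oriented diagram. Call an undotted point of $C$ free if it can be joined to the far right by a path, in the open half-plane to the right of the wall, that avoids the rest of $C$ and the seams of $C$.*

*(a) The function $y$ has the same value $y_C$ at all free points.*

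*(b) Consider the points of $C$ at vertices or on vertical segments for which the path can be taken horizontal. Their positions all have the same parity.*

*In particular, $x_C$ and $y_C$ can be read off at the last vertex of $C$ in any row that $C$ meets.*

*Proof.* (a) Two free points are joined by a path $\gamma$ outside $C$ that avoids the wall and the seams of $C$. Suppose both arcs of $C$ between them carry a dot. Join two such dots through the interior of $C$, and close this path up using their seams and the wall. The resulting closed curve crosses the union of $\gamma$ and one arc of $C$ exactly once. This is impossible for closed curves in the plane. So one arc has no dots, and $y$ is constant on it.

(b) Colour each region of the strip by the parity of the number of strands crossed in reaching it from the wall. The region just to the right of a point in position $p$ has colour $p\bmod 2$. For the points in question, this is always the region bordering $C$ from outside. ∎

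**Lemma 2.** *In an oriented diagram, number the ends on the top edge from the left. Then $y=(-1)^m$ at the $m$th end. The returning lines at this edge join the ends $(1,2),(3,4),\dots,(2r-1,2r)$ for some $r\ge0$. The same holds at the bottom edge.*

*Proof.* The position of the $m$th end is congruent to $m$ modulo $2$. A returning line encloses an even number of ends. So $y$ differs at its two ends, and it carries a dot. Because this dot has a seam, the line is neither enclosed by another returning line nor to the right of a propagating line. ∎

Let $\mathcal F(D)$ be the space of functions on the set of orientations of $D$. Put $z=1$ where $y=1$, and $z=\sqrt{-1}$ where $y=-1$, so that $z^2=y$. Define
$$\omega_D=\prod_{\text{caps }c}z_c\prod_{\text{circles }C}z_C^{-1}\ \in\mathcal F(D),\tag{1}$$
$$d(D)=\tfrac12\bigl(\#\text{cups}+\#\text{caps}+\#\text{returning lines}\bigr)-\#\text{circles}.$$

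Filter $\mathcal F(D)$ by placing $\omega_Dx_{v_1}\cdots x_{v_m}$ in degree at most $d(D)+2m$. Each $x_v$ is a constant or $\pm x_C$, and the $x_C$ take the values $\pm\frac12$ independently. Hence
$$\operatorname{gr}\mathcal F(D)=\mathcal M(D),$$
with the function just written having symbol $X_{v_1}\cdots X_{v_m}$.

Let $E_{\lambda\mu}=\mathcal F(\underline\lambda\overline\mu)$, viewed as the functions on $\Lambda$ supported in $Q_{\lambda\mu}$. Pointwise multiplication $E_{\lambda\mu}\times E_{\mu\eta}\to E_{\lambda\eta}$ defines an associative algebra
$$E=\bigoplus_{\lambda,\mu}E_{\lambda\mu}\cong\prod_{\nu\in\Lambda}\operatorname{Mat}_{\{\lambda\,:\,\nu\in Q_\lambda\}}(\mathbb C).$$
Write $\omega_{\lambda\mu}$ and $d_{\lambda\mu}$ for the data of $\underline\lambda\overline\mu$. Then $\omega_{\lambda\lambda}=1$ on $Q_\lambda$ and $d_{\lambda\lambda}=0$.

**Proposition 3.** *The algebra $E$ is filtered, and the product on $\operatorname{gr}E=\mathbb D_k$ is the surgery product. In particular $\mathbb D_k$ is associative, and its unit is the sum of the orthogonal idempotents $e_\lambda=\underline\lambda\lambda\overline\lambda$.*

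*Proof.* At each step of the product, *transport* functions as follows: restrict to the labellings that orient both the old and the new picture, then extend by zero. A labelling survives all steps exactly when both rows carry the same weight in $Q_\lambda\cap Q_\mu\cap Q_\eta$. So the composite of the transports is the product of $E$. It suffices to show that each transport is filtered and induces the corresponding rule. We may assume that both pictures are orientable.

*Glue.* By Lemma 2, each new circle $C$ consists of two returning lines joined along rays number $2a-1$ and $2a$ of $\mu$, for some $a$. Every other returning line remains returning, possibly prolonged by two propagating lines. So $n$ new circles lower the total value of $d$ by $2n$.

Apply Lemma 1 on ray $2a$. It shows that $y_C=-2x_C$, and that the orientations coming from the two factors are those with $y_C=1$ for every new circle. On these, $z_C=1$. Transport is therefore
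$$\omega_{\lambda\mu}f\otimes\omega_{\mu\eta}g\longmapsto\omega_D\,fg\prod_{C\text{ new}}\bigl(\tfrac12-x_C\bigr).$$
This is filtered and induces the gluing rule.

Now let $D\to D'$ be a surgery at $i<j$. On a common orientation, $y$ takes the same value $y_j$ at position $j$ in both rows. This is also its value at the midpoints of the removed cap and cup.

*Merge and split.* One of the diagrams has two components $C_1,C_2$ where the other has a single component. Name them so that $C_2$ is a circle, and $C_1$ is either a line or a circle reaching at least as far right. We claim that
$$y_{C_2}=y_j\quad\text{on common orientations.}\tag{2}$$

For a merge, join the midpoints of the cap and the cup. For a split, join the midpoints of the two new segments; if the pair was dotted, keep its two dots for the moment on the left segment, one on each side of the midpoint. In both cases we get a path from $C_2$ to $C_1$ that starts where $y=y_j$. The dots of the middle band lie on the wall side of this path, so we may take their seams to avoid it. Continue along $C_1$ to a rightmost vertex if $C_1$ is a circle, or out of the strip if it is a line, and then to the far right. Lemma 1(a) gives (2).

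If $C_1$ is a circle, it shares a rightmost vertex with the single component. So $\omega_D$ and $\omega_{D'}$ differ only by the factors of $C_2$ and of the removed cap. By (2),
$$\omega_D=\omega_{D'}\ \text{ for a merge},\qquad \omega_D=y_j\,\omega_{D'}\ \text{ for a split}.$$

For a merge, $d(D')=d(D)$. Every orientation of $D'$ orients $D$, since $C_2$ has an even number of dots. So transport is $\omega_Df\mapsto\omega_{D'}f$, which induces the merge rule.

For a split, $d(D')=d(D)-2$. An orientation of $D'$ orients $D$ exactly when $y_i=\pm y_j$, with the upper sign for an undotted pair and the lower sign for a dotted pair. So transport is
$$\omega_Df\longmapsto\omega_{D'}\,\tfrac12(y_j\pm y_i)f=\omega_{D'}(-1)^i(x_j\mp x_i)f,$$
which induces the split rule.

*Reconnect.* Each of the four half-lines leading to the surgery is oriented from its end. So $D$ and $D'$ have the same orientations, and $\omega_D=z_j\omega_{D'}$ with $z_j$ constant.

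If the two lines are not both propagating, the number of returning lines does not increase. Then $d(D')<d(D)$, and the induced graded map is zero.

If both are propagating, they become two returning lines, so $d(D')=d(D)$. By Lemma 2 applied to $D'$, the top end of the right-hand line of $D$ has even number. That line has no dots, since the other line separates it from the wall. Hence $y=1$ along it, and $z_j=1$. ∎

## 4. Words and paths

Let the Weyl group $W$ act on $\mathbb C^k$, with simple roots
$$\alpha_{s_0}=x_1+x_2,\qquad \alpha_{s_i}=x_{i+1}-x_i\quad(1\le i<k).$$
Then $\Lambda$ is the orbit of $o={\vee}\cdots{\vee}$, and every root takes values in $\{0,\pm1\}$ on $\Lambda$. The stabiliser $W_I$ of $o$ is generated by $I=\{s_1,\dots,s_{k-1}\}$.

We identify the set ${}^IW$ of shortest representatives of $W_I\backslash W$ with $\Lambda$ by $\sigma\mapsto\nu=\sigma^{-1}o$. Then $\sigma s\in{}^IW$ exactly when $\alpha_s(\nu)\ne0$. In that case $\sigma s>\sigma$ exactly when $\alpha_s(\nu)=-1$.

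A *path* for a word $w=w_1\cdots w_n$ in the simple reflections is a sequence $p=(\nu_0=o,\nu_1,\dots,\nu_n)$ such that
$$\alpha_{w_a}(\nu_{a-1})\ne0,\qquad \nu_a\in\{\nu_{a-1},\,w_a\nu_{a-1}\}.$$
Thus each step *stays* or *moves*. The path is *closed* if $\nu_n=o$. Its degree, which is Deodhar's defect, is
$$\deg p=-\tfrac12\sum_a\bigl(\alpha_{w_a}(\nu_{a-1})+\alpha_{w_a}(\nu_a)\bigr).$$

Call $w$ *minimal for $\lambda$* if it is a reduced word for the element of ${}^IW$ corresponding to $\lambda$. Such a word has a path that always moves. This path has degree $0$, ends at $\lambda$, and has $\alpha_{w_a}(\nu_{a-1})=-1$ for all $a$.

Let $U_{s_i}$, for $i\ge1$, be the band with an undotted cap and cup at $(i,i+1)$ and vertical segments elsewhere. Let $U_{s_0}$ be the same with a dotted cap and cup at $(1,2)$. Stack $U_{w_1},\dots,U_{w_n}$ on top of $k$ undotted rays to get a picture $T_w$. Add $k$ undotted rays on top to get a diagram $D_w$.

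Reading the labels row by row identifies orientations of $T_w$ with paths, and orientations of $D_w$ with closed paths. If a cup or cap $c$ of $U_s$ is attached to a row labelled $\nu$, then
$$\alpha_s(\nu)=2x_c=\pm y_c,\tag{3}$$
with a sign depending only on $s$. In particular $\deg p=-\sum_cx_c$, summed over all cups and caps.

**Lemma 4.** *If $w$ has a path and is not minimal, then commutations of letters turn it into a word containing $ss$, or containing $srs$ with $s,r$ adjacent in the Dynkin diagram.*

*Proof.* By the word property of Coxeter groups [BB, Theorem 3.3.1], braid moves turn $w$ into a word that contains $ss$ or begins with a letter of $I$. If a move of length three occurs, stop just before the first one. Otherwise only commutations occur. They preserve the existence of a path, and a word beginning in $I$ has none. ∎

To *straighten* $T_w$, replace each component meeting the last row by a cup or ray, dotted if the component has an odd number of dots. Discard the other components. This respects orientations, because a component running from bottom to top joins positions of the same parity.

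**Lemma 5.** *If $w$ is minimal for $\lambda$, then $T_w$ has no circles and straightens to $\underline\lambda$. Taking endpoints is a bijection from paths to $Q_\lambda$, and the path ending at $\nu$ has degree $\deg(\underline\lambda\nu)$.*

*Proof.* The empty word is clear. Let $w=w's$ with $w'$ minimal for $\mu$, and let the cap of $U_s$ be $(i,j)$, where $j=i+1$. By induction we may replace $T_{w'}$ by $\underline\mu$.

Since $\mu_j=\vee$, the arc $A_j$ of $\underline\mu$ at $j$ is an undotted ray or an undotted cup $(j,b)$. So it differs from the arc $A_i$ at $i$. The cap fuses the two into one arc $A$ and creates no circle.

Fix an orientation of $T_w$, and give degree $0$ to arcs that are not cups. In both cases $\deg A_j=\frac12+x_j$. Moreover $\deg A=\deg A_i$:

* If $A_i$ is a ray, both degrees are $0$.
* If $A_i=(i,a)$, it encloses $A_j$, and $A=(b,a)$ has the same right end as $A_i$.
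* If $A_i=(a,i)$, then $s\ne s_0$, so $x_i=-x_j$ and $\deg A_i=\deg A_j$. Also $A$ is a ray or $(a,b)$ according to the type of $A_j$, so $\deg A=\deg A_j$.

The cup of $U_s$ has degree $\frac12-x_j'$, where $x'_j$ is the label in the new row. Thus the degree of the straightened diagram changes by $-x_j-x_j'$, exactly as $\deg p$ does.

It remains to identify the straightened diagram. The path that always moves shows that $\lambda$ orients it with degree $0$. So its undotted cups are labelled ${\vee}{\wedge}$ and its dotted cups ${\wedge}{\wedge}$. Because of the seams, no dotted arc is enclosed by a cup or lies to the right of a ray. These properties characterise $\underline\lambda$.

Finally, the discarded components are lines with exactly one orientation each. This gives the bijection. ∎

## 5. Soergel bimodules

Let $R=\mathbb C[x_1,\dots,x_k]$ with $\deg x_i=2$. For a word $w$ of length $n$, let
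$$B_w=R\otimes_{R^{w_1}}R\otimes\cdots\otimes_{R^{w_n}}R,$$
with $1\otimes\cdots\otimes1$ in degree $-n$. Let $\operatorname{Hom}(B_v,B_u)$ be the graded space of all bimodule maps. Let $\mathcal N(v,u)$ be its quotient by the span of the maps that factor through some $B_w$ with $w_1\in I$.

For $s\in I$, left multiplication by $\alpha_s$ factors in this way. So $\mathcal N(v,u)$ is a left module over
$$R/(\alpha_s:s\in I)=\mathbb C[t],\qquad t=-2x_1,\quad t(o)=1.$$

### Two quoted theorems

Let $M$ be the dominant Verma module of $\mathcal O_0$ and $\theta_s$ the wall-crossing functors. Put $\Theta_w=\theta_{w_n}\cdots\theta_{w_1}M$.

**(A)** (Soergel [So1], [So2, Proposition 8]; see [Li1, §7].) *There are isomorphisms*
$$\operatorname{Hom}_{\mathcal O}(\Theta_v,\Theta_u)\cong (R/R_{>0})\otimes_R\operatorname{Hom}(B_v,B_u)$$
*compatible with composition.*

**(B)** (Libedinsky's double leaves [Li2], in the form of [LW, Theorem 5.3].) *The $\mathbb C[t]$-module $\mathcal N(v,u)$ is spanned by homogeneous elements indexed by the pairs $(p,p')$ of paths for $u$ and $v$ with the same endpoint. The element indexed by $(p,p')$ has degree $\deg p+\deg p'$.*

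The paper [LW] uses the diagrammatic Hecke category, which here is equivalent to the bimodule category [EW]. It proves that these elements form a basis, but we need only that they span.

We also use the following textbook facts [Hu, Chapters 7 and 9]. The category $\mathcal O_0^{\mathfrak p}$ is the Serre subcategory with simple objects $L(\sigma\cdot0)$, $\sigma\in{}^IW$, and it is stable under the self-adjoint functors $\theta_s$. Each $\Theta_w$ is projective. It has $P(\sigma\cdot0)$ as a summand when $w$ is a reduced word for $\sigma$, and $\Theta_s=P(s\cdot0)$.

It follows that the indecomposable summands of the $\Theta_w$ with $w_1\in I$ are exactly the $P(\sigma\cdot0)$ with $\sigma\notin{}^IW$. Dividing $\Theta_u$ by the images of all maps from these projectives gives its largest quotient $\Theta_u^{\mathfrak p}$ in $\mathcal O_0^{\mathfrak p}$, which is projective there. So (A) gives
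$$\operatorname{Hom}(\Theta_v^{\mathfrak p},\Theta_u^{\mathfrak p})\cong\mathcal N(v,u)/t\,\mathcal N(v,u),\tag{4}$$
compatibly with composition.

### Evaluation at $t=1$

Write $\mathbb C_\nu$ for the one-dimensional $R$-module at $\nu$. Call a finite-dimensional $R$-module $K$ *negligible* if it has no one-dimensional direct summand. Equivalently, every composite $\mathbb C_\nu\to K\to\mathbb C_{\nu'}$ is zero.

Let $K$ be any finite-dimensional module supported at $\nu\in\Lambda$, and consider $K\otimes_RB_s=(K\otimes1)\oplus(K\otimes\alpha_s)$.

* If $\alpha_s(\nu)\ne0$, then $\alpha_s$ is invertible on $K$. So $m\otimes f\mapsto(mf,\,m\,s(f))$ is an isomorphism onto the direct sum of $K$ and its twist by $s$.
* If $\alpha_s(\nu)=0$, the module is supported at $\nu$. The kernel of $\alpha_s$ lies in $K\otimes\alpha_s$, hence in the image of $\alpha_s$. So the module is negligible.

Applying this letter by letter gives
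$$\mathbb C_o\otimes_RB_w=\bigoplus_{\text{paths }p}\mathbb C_{\operatorname{end}(p)}\ \oplus\ (\text{negligible}).$$
The $p$-coordinate of $f_0\otimes\cdots\otimes f_n$ is its *value* $\prod_af_a(\nu_a)$.

For a bimodule map $\phi:B_v\to B_u$, let $F(\phi)$ be the matrix of the induced map between the summands indexed by paths. It has the following properties.

* $F(\phi\psi)=F(\phi)F(\psi)$, since negligible summands contribute nothing.
* $F(\phi)_{pp'}=0$ unless $p$ and $p'$ have the same endpoint $\nu$. Multiplying $\phi$ by $x_i$ on the right multiplies this entry by the $i$th coordinate of $\nu$.
* $F$ is defined on $\mathcal N(v,u)$, since words beginning in $I$ have no paths. Also $F(t\phi)=F(\phi)$.
* The construction works with any starting weight in place of $o$. As it proceeds letter by letter, $F(1\otimes\phi\otimes1)$ applies the matrix of $\phi$ to the relevant portion of a path and leaves the rest unchanged.

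We use the following standard bimodule maps [EW], where $\partial_sh=(h-sh)/\alpha_s$.

| map | formula | degree |
|---|---|---|
| $\iota_s:R\to B_s$ | $1\mapsto\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$ | $1$ |
| $\Delta_s:B_s\to B_{ss}$ | $f\otimes g\mapsto f\otimes1\otimes g$ | $-1$ |
| $\epsilon_s:B_{ss}\to R$ | $f\otimes h\otimes g\mapsto f\,\partial_s(h)\,g$ | $0$ |
| $B_{sr}\cong B_{rs}$, for $s\ne r$ commuting | $f\otimes1\otimes g\mapsto f\otimes1\otimes g$ | $0$ |

Their matrices are read off by taking values:

* $\iota_s$ inserts a staying step at $\nu$, with coefficient $\alpha_s(\nu)$.
* $\Delta_s$ sends $(\nu,\nu')$ to $\sum_\kappa(\nu,\kappa,\nu')$.
* $\epsilon_s$ sends $(\nu,\kappa,\nu')$ to $\delta_{\nu\nu'}\,\alpha_s(\kappa)^{-1}$ times the trivial path at $\nu$.
* The last map matches the paths with the same two ends, with coefficient $1$.

For a map $g:R\to B_w$, the matrix $F(g)$ is a function on closed paths, that is, an element of $\mathcal F(D_w)$.

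**Proposition 6.** *Suppose $w$ has a closed path, and put*
$$m_w=\tfrac12\#\{\text{returning lines of }D_w\}-\#\{\text{circles of }D_w\}.$$
*Then every closed path $p$ satisfies*
$$\deg p=m_w+2\,\#\{\text{clockwise circles}\},$$
*and there is a map $g_w:R\to B_w$ of degree $m_w$ with $F(g_w)=\omega_{D_w}$.*

*Proof.* We first show that both assertions pass from $w'$ to $w$ under three local changes. In each, the part of the diagram outside the change is connected up in the same way before and after. Every old circle meets an unchanged row, so by Lemma 1 it keeps its values $x_C$ and $y_C$.

*Replacing $sr$ by $rs$, for commuting $s\neq r$.* The pair is not $\{s_0,s_1\}$, since these two roots are never both nonzero at a weight. So the change is an isotopy, and the isomorphism $B_{sr}\cong B_{rs}$ carries $g_{w'}$ to the required $g_w$.

*Replacing $s$ by $ss$.* This adds a circle $C$ with one cup and one cap. So $m_w=m_{w'}-1$, and $\deg p$ changes by $-2x_C$. This is $1$ if $C$ is clockwise and $-1$ otherwise, as required. The factors of the new cap and the new circle cancel in (1). So we obtain $g_w$ by applying $\Delta_s$ to $g_{w'}$.

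*Replacing $s$ by $srs$, for adjacent $s,r$.* The picture $U_sU_rU_s$ is $U_s$ with one strand bent, and possibly with two extra dots on that strand. So $m_w=m_{w'}$, and paths correspond bijectively.

Let $\kappa$ be the weight after the first $s$. Both $\alpha_s$ and $\alpha_r$ are nonzero at $\kappa$, and their sum is a root. Hence $\alpha_r(\kappa)=-\alpha_s(\kappa)$ and $\alpha_s(r\kappa)=0$. So a step $(\nu,\nu')$ is replaced by $(\nu,\kappa,\kappa,\nu')$, and $\deg p$ changes by $-\alpha_s(\kappa)-\alpha_r(\kappa)=0$.

By (3), the two new caps have opposite labels at their right ends. These ends are in adjacent positions, so the two caps have the same value of $y$. Thus $\omega$ is multiplied by $z^2=y=\pm\alpha_r(\kappa)$, with a sign depending only on $r$. The degree zero map $(1\otimes\iota_r\otimes1)\Delta_s$ multiplies values by $\alpha_r(\kappa)$. Applying it to $\pm g_{w'}$ gives $g_w$.

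Now induct on the length of $w$, starting from $g_\emptyset=\mathrm{id}$. By Lemma 4 we may assume that $w$ is nonempty and minimal for some $\lambda$. By Lemma 5, $D_w$ has no circles and a single closed path $p$. Its degree is $\deg(\underline\lambda o)$, the number of cups of $\underline\lambda$. This is the number of returning lines at the top of $D_w$, and hence also at the bottom. So $\deg p=m_w$.

By (B), $\mathcal N(\emptyset,w)$ is generated by one element $g$ of degree $m_w$. It suffices to show that $F(g)\ne0$, since we can then rescale $g$. As $\lambda\ne o$, the path $p$ has a staying step. Deleting that letter $s$ gives a shorter word $w'$ with a closed path. The map $(1\otimes\iota_s\otimes1)g_{w'}$ has nonzero value at $p$. It is a $\mathbb C[t]$-multiple of $g$ in $\mathcal N(\emptyset,w)$, so $F(g)\ne0$. ∎

## 6. Proof of the theorem

Choose a minimal word $w(\lambda)$ for each $\lambda$, and form the graded $\mathbb C[t]$-algebra
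$$N=\bigoplus_{\lambda,\mu}N_{\lambda\mu},\qquad N_{\lambda\mu}=\mathcal N(w(\mu),w(\lambda)).$$
By Lemma 5, paths for $w(\lambda)$ are indexed by their endpoints in $Q_\lambda$. So $F$ is an algebra homomorphism $N\to E$.

### The grading and the Cartan matrix

Suppose $Q_{\lambda\mu}\ne\emptyset$. Put $u=w(\lambda)$ and $v=w(\mu)$, and let $\bar v$ be $v$ reversed. The diagram $D_{u\bar v}$ is $T_u$ with the mirror image of $T_v$ on top.

By Lemma 5, its closed paths correspond to the weights $\nu\in Q_{\lambda\mu}$ and have degree $\deg(\underline\lambda\nu\overline\mu)$. Its circles correspond to those of $\underline\lambda\overline\mu$. By Lemma 1, applied in the row where the two halves meet, corresponding circles have the same $x_C$ and $y_C$.

Counting endpoints shows that $T_u$ has as many components with both ends at the bottom as $\underline\lambda$ has cups. The same holds for $T_v$ and $\underline\mu$. Hence $m_{u\bar v}=d_{\lambda\mu}$, and Proposition 6 gives
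$$\deg(\underline\lambda\nu\overline\mu)=d_{\lambda\mu}+2\,\#\{\text{clockwise circles}\}.\tag{5}$$

So the grading of $\operatorname{gr}E$ is the diagram grading, which proves part 2. The grading is nonnegative and its degree zero part is spanned by the $e_\lambda$. The graded Cartan matrix therefore consists of the graded dimensions of the spaces $e_\lambda\mathbb D_ke_\mu$. This proves part 4.

### The isomorphism

With the same notation, let $g_{\lambda\mu}$ be the composite
$$B_v\xrightarrow{\ g_{u\bar v}\otimes1\ }B_{u\bar vv}\longrightarrow B_u,$$
where the second map contracts $\bar vv$ from the middle outwards using the maps $\epsilon_s$. It has degree $d_{\lambda\mu}$.

Let $p$ and $p'=(\nu'_a)$ be the paths for $u$ and $v$ ending at $\nu$. The formula for $\epsilon_s$ gives
$$F(g_{\lambda\mu})(\nu)=\omega_{D_{u\bar v}}(p\,\bar p')\prod_a\alpha_{v_a}(\nu'_{a-1})^{-1}.$$
The circle factors on the right are those of $\omega_{\lambda\mu}$. Every other factor depends only on $p$ or only on $p'$, and the cap factors of $\omega_{\lambda\mu}$ depend only on $\mu$ and $\nu$. Thus
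$$F(g_{\lambda\mu})=a_\lambda\,\omega_{\lambda\mu}\,b_\mu,$$
where $a_\lambda$ and $b_\lambda$ are nowhere vanishing functions on $Q_\lambda$ that depend only on $\lambda$.

By (B) and Lemma 5, the degree zero part of $N_{\lambda\lambda}$ is spanned by the identity. It contains $g_{\lambda\lambda}$, so $a_\lambda b_\lambda$ is a nonzero constant. Define an algebra homomorphism
$$\Phi:N\to E,\qquad \Phi(\phi)=a_\lambda^{-1}F(\phi)\,a_\mu\quad(\phi\in N_{\lambda\mu}).$$
After rescaling each $g_{\lambda\mu}$ by a constant, we have $\Phi(g_{\lambda\mu})=\omega_{\lambda\mu}$.

For $\nu\in Q_{\lambda\mu}$, put
$$\beta_{\lambda\nu\mu}=g_{\lambda\mu}\prod_{C\text{ clockwise in }\underline\lambda\nu\overline\mu}x_C\ \in N_{\lambda\mu},$$
where $x_C\in R$ is the coordinate at the rightmost vertex of $C$. By (5), this element has degree $\deg(\underline\lambda\nu\overline\mu)$. The images $\Phi(\beta_{\lambda\nu\mu})=\omega_{\lambda\mu}\prod x_C$ form a basis of $E$, and their symbols are the basis vectors $\underline\lambda\nu\overline\mu$ of $\mathbb D_k$.

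A homogeneous $\mathbb C[t]$-linear relation among the $\beta$'s has monomial coefficients. Applying $\Phi$, which sets $t=1$, shows that it is trivial. By (B) and Lemma 5, $N$ has a spanning set with the same list of degrees as the $\beta$'s. Comparing dimensions in each degree shows that the $\beta$'s form a $\mathbb C[t]$-basis of $N$.

Expand a product of two basis elements as $\sum c\,t^m\beta$ and apply $\Phi$. The terms with $m=0$ are exactly those that survive in $\operatorname{gr}E$. Hence $N/tN\cong\operatorname{gr}E$. By Proposition 3 and (4),
$$\mathbb D_k=\operatorname{gr}E\cong N/tN\cong\operatorname{End}\Bigl(\bigoplus_\lambda\Theta^{\mathfrak p}_{w(\lambda)}\Bigr).$$

The projective $\Theta^{\mathfrak p}_{w(\lambda)}$ surjects onto the simple object labelled $\lambda$, and its endomorphism ring $e_\lambda\mathbb D_ke_\lambda$ is local. So it is $P_\lambda$. Put $P=\bigoplus_\lambda P_\lambda$, and let $X\mapsto X^\circledast$ be the duality of category $\mathcal O$, which fixes simple objects. Then $X\mapsto\operatorname{Hom}(P,X^\circledast)^*$ is an equivalence onto finite-dimensional left $\mathbb D_k$-modules that preserves the labels. This proves part 1.

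### The quiver

The basis vectors of degree one are $\underline\lambda\lambda'\overline{\lambda'}$ and $\underline{\lambda'}\lambda'\overline\lambda$, where $\lambda'$ is obtained by reversing one cup of $\underline\lambda$. So part 3 follows once we show that $\mathbb D_k$ is generated in degrees $0$ and $1$. By (5), $\omega_{\lambda\lambda'}$ and $\omega_{\lambda'\lambda}$ lie in $E_{\le1}$ for every such pair.

Reversing a cup $(i,j)$ of $\underline\lambda$ preserves every cup with right end less than $j$. Indeed, a cup to the left of $i$ is determined by the labels up to its right end. A cup inside $(i,j)$ is undotted and is determined by the labels it spans.

Given $\nu\in Q_\lambda$, reverse the cups on which $\nu$ differs from $\lambda$ one at a time, in decreasing order of right end. This gives a chain of $\deg(\underline\lambda\nu)$ single reversals from $\lambda$ to $\nu$, with $\nu\in Q_\kappa$ for every $\kappa$ in the chain.

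For $\nu\in Q_{\lambda\mu}$, multiply the functions $\omega$ along the chain from $\lambda$ to $\nu$, and then backwards along the chain from $\mu$ to $\nu$. The result $h_\nu\in E_{\lambda\mu}$ is a product of $\deg(\underline\lambda\nu\overline\mu)$ elements of $E_{\le1}$, where the empty product means $\omega_{\nu\nu}$. It is nonzero at $\nu$ and supported in $Q_\nu$.

Reversing a cup strictly decreases $\sum_i i\,x_i$. So the $h_\nu$ are linearly independent by triangularity. Counting dimensions gives $E_{\le n}=(E_{\le1})^n$ for all $n\ge1$. Hence $\mathbb D_k$ is generated in degrees $0$ and $1$. This proves part 3 and the theorem. ∎

**Remark.** The diagram grading is the Koszul grading. Indeed, $\operatorname{End}(P)$ has a Koszul grading by [BGS, Theorem 1.1.3]. For both gradings the algebra is generated in degree one over a semisimple degree zero part. So both graded algebras are isomorphic to the associated graded of the radical filtration.
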